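\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\calI}{{\cal I}}
\newcommand{\calP}{{\cal P}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\kl}{\mathrm{kl}}

\begin{document}
\title{Truthful Auctions for Markets with\\ Private Subadditive Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with interdependent values every bidder holds a private
signal, and her value is a function of the signals of all $n$ bidders.
We study welfare maximization when these functions are private too.
For a single item a constant approximation is known if the functions
are submodular over signals. For subadditive functions the best known
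bounds were $2$ and $n$. We settle this case: the optimal ratio of a
truthful single-item auction is
$\Theta\bigl(2^{\sqrt{2\log_2 n}}\bigr)$. We further show that the same
ratio, up to a polylogarithmic factor, can be achieved under every
downward-closed constraint on the set of winners. The mechanism for
general constraints resembles the promoting-testing-selling scheme that
Gravin and Lu designed for digital goods with positive externalities.
\end{abstract}

\section{Introduction}

Economists speak of interdependent values when what a good is worth to
one buyer depends on what other buyers know. An oil company would
revise its bid for a tract if it saw the surveys of its rivals, and a
family would revise its offer for a house if it saw the inspection
ordered by another family. In the model of Milgrom and Weber~\cite{MW82}
bidder $i$ holds a signal $s_i$ and has value $v_i(s_1,\dots,s_n)$.
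Good news reported by one bidder raises the values of the others. It is
a positive externality, and its beneficiaries are her competitors.

We consider {\em mechanism design} for such markets when the seller
knows neither the signals nor the functions $v_i$. This model was
introduced by Eden, Goldner and Zheng~\cite{EGZ22}. It is much harder
than the one with public functions, because a bidder may understate her
signal in order to depress her rivals, and restore her own bid by
reporting a different function.

The goal is to obtain a good fraction of the optimal welfare on every
input. Without assumptions on the valuations nothing beats the ratio
$n$ of serving a random bidder~\cite{EFFG18}, so one has to limit the
complementarities among signals. The two standard ways to do so are
submodularity over signals (SOS) and the weaker subadditivity over
signals. With public functions both give a $4$-approximation under any
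downward-closed constraint~\cite{EFFGK19}. With private SOS functions a
single item can be sold with a constant ratio~\cite{EFGMM23,EFMM24}.
For private subadditive functions, to our knowledge, nothing was known
beyond the lower bound $2$ of~\cite{EFFGK19} and the trivial upper bound
$n$, even for one item. Moreover, Eden, Feldman, Mauras and
Mohan~\cite{EFMM24} name approximation for private valuations beyond a
single item as a major open problem.

We answer both questions for subadditive valuations. Let
\[
\alpha_n=2^{\sqrt{2\log_2 n}} .
\]
This function grows faster than any power of $\log n$ and slower than
any power of $n$. Our results are as follows.
\begin{itemize}
\item Under every downward-closed constraint there is a truthful
mechanism with ratio $O(\alpha_n\log^9 n)$ (Theorem~\ref{thm:main}).
\item No truthful mechanism has a ratio below $\alpha_n/13$, even for a
single item (Theorem~\ref{thm:lower}).
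\item For a single item a simple mechanism has ratio at most
$48\alpha_n$ (Theorem~\ref{thm:single}).
\end{itemize}
Thus the single-item ratio is determined up to a constant factor, and
the worst-case ratio over downward-closed constraints up to a
polylogarithmic one. Truthfulness is meant ex post and in expectation
over the coins of the mechanism, as in~\cite{EGZ22,EFGMM23,EFMM24}. The
general mechanism is not claimed to run in polynomial time.

Our general mechanism resembles the auction of Gravin and Lu~\cite{GL11} for
digital goods with positive externalities. They split the bidders at
random into a group that promotes the good, a group on which the price
is tested, and a group that buys. Subadditivity guarantees that one of
two complementary groups supplies half of a bidder's value. We use
three analogous roles and the same consequence of subadditivity. Our
promoters lend their signals. Our testers fix a part of a random
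feasible solution, which takes the place of the price. Each buyer is
then offered a probability of service that reflects the room left for
her by this partial solution.

\subsection{Related Works}

The economics literature obtains efficient auctions under
single-crossing conditions, see e.g.~\cite{DM00}. Approximation without
single crossing was initiated in~\cite{EFFG18}. Eden, Feldman, Fiat,
Goldner and Karlin~\cite{EFFGK19} introduced SOS valuations, together
with the idea of evaluating potential winners at the signals of a random
set of losers, which we also use. For one item and public SOS functions
their ratio was improved in~\cite{AT21,LSZ22}, and recently to $3$ by
Feldman~\cite{Fel26}. Valuations that are subadditive over signals have
been studied in online settings~\cite{MMR24,FMMR25}.

For private SOS functions and one item, the ratio went from
$O(\log^2 n)$~\cite{EGZ22} to $5.55$~\cite{EFGMM23} and
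$5$~\cite{EFMM24}. The second paper also treats identical items, and the
third treats matroids when few signals are critical for each value. The
constant ratios rest on {\em self-bounding}: the losses of value caused
by zeroing the signals one at a time add up to at most $d$ times the
value, with $d=1$ for monotone SOS functions. The ratio $O(d)$
of~\cite{EFGMM23} does not help us, since the subadditive function
$1+s_1s_2\cdots s_n$ on binary signals has $d=n/2$. From these papers we
take the description of truthful rules and the device of comparing a
bidder with her rivals after zeroing her signal. Our lower bound
iterates over many levels the one-step argument that gives the lower
bound $n$ in~\cite{EFFG18,EGZ22}.

We also borrow three tools from other areas. We sample solutions with
exponential weights, as in the exponential mechanism~\cite{MT07}. We
condition on a random set of coordinates and apply the chain rule, as in
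the pinning lemma and correlation rounding~\cite{Mon08,RT12}. Finally,
we use the entropy argument by which combinatorial entropies are shown
to be self-bounding~\cite{BLM00}.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:mech}
contains the mechanism for downward-closed constraints.
Section~\ref{sec:single} is devoted to a single item: we prove the lower
bound in Subsection~\ref{sec:lower} and match it in
Subsection~\ref{sec:better}. Section~\ref{sec:discussion} comments on
the assumptions and lists open questions.

\section{Preliminaries}
\label{sec:prelim}

The set of bidders is $N=[n]$, where $n\ge4$. We write $\log$ for
$\log_2$, and $X+i$, $X-i$ for $X\cup\{i\}$, $X\setminus\{i\}$. The signal
$s_i$ of bidder $i$ comes from a set of nonnegative reals that contains
$0$. For a profile $\s$ and $X\subseteq N$, let $\s[X]$ be the profile in
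which the signals outside $X$ are replaced by $0$. Every valuation
function $v$, true or reported, is required to be
\begin{enumerate}
\item nonnegative;
\item nondecreasing in every signal;
\item subadditive: $v(\s)\le v(\s[X])+v(\s[N\setminus X])$ for all $\s$
and $X$.
\end{enumerate}
The last requirement enters our upper bounds only through the following
form of the halving step of~\cite{GL11}.

\begin{lemma}\label{lem:half}
Let $G_1,\dots,G_r\subseteq N$ be pairwise disjoint. Then
$v(\s[N\setminus G_a])\ge v(\s)/2$ for all indices $a$ except at most one.
\end{lemma}
\begin{proof}
If $a\ne b$, then $G_a\subseteq N\setminus G_b$, and so
$v(\s)\le v(\s[N\setminus G_a])+v(\s[N\setminus G_b])$.
\end{proof}

The sets that can be served form a public downward-closed family
$\calI$. We assume that it contains all singletons. (A bidder who can
never be served may be given the zero valuation, and our mechanisms do
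not serve bidders of value zero.) Let $\calP$ be the convex hull of the
indicator vectors of sets in $\calI$. If $0\le x\le y$ and $y\in\calP$,
then $x\in\calP$.

\subsection{Mechanism Design}

Bidder $i$ reports her type $(s_i,v_i)$. She is served with probability
$x_i$ and makes an expected payment $p_i$, so her utility is
$x_iv_i(\s)-p_i$, with $v_i(\s)$ her true value. The allocation rule is
{\em feasible} if $x\in\calP$ at every profile of reports. In that case
there is a lottery over $\calI$ with marginals $x$. A mechanism is {\em
truthful} if, whenever the others report their true types, reporting her
true type maximizes a bidder's utility and makes it nonnegative.

Call an allocation rule {\em monotone} if $x_i=X_i(b_i)$, where
$b_i=v_i(\s)$ is computed from the reports, and $X_i$ is a nondecreasing
function determined by the reports of the {\em other} bidders. A
monotone rule with the payments
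\begin{equation}\label{eq:pay}
p_i=b_iX_i(b_i)-\int_0^{b_i}X_i(z)\,dz
\end{equation}
is truthful~\cite{EGZ22}. Indeed, a misreport affects bidder $i$ only
through $b_i$, so Myerson's argument~\cite{Mye81} applies.

\subsection{Welfare Maximization and Scales}

Our benchmark is $\OPT=\max_{I\in\calI}\sum_{i\in I}v_i(\s)$. A mechanism
has {\em ratio} $\alpha$ if $\sum_ix_iv_i(\s)\ge\OPT/\alpha$ at every
profile. Put
\[
V=\max_j v_j(\s),\qquad V_i=\max_{j\ne i}v_j(\s[N-i]).
\]
Note that $V_i\le V$, and that $V_i$ does not depend on the report of
$i$. By a {\em scale} we mean an integer power of two. Both of our
mechanisms are built for one scale at a time and assembled as follows.

\begin{lemma}\label{lem:scales}
Let $a,c\ge0$ be integers and $\Lambda=a+c+2$. Suppose that for every
scale $\tau$ we have a feasible monotone rule $y^\tau$ such that
$y_i^\tau=0$ whenever $\tau>2^av_i(\s)$. Then the rule
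\[
x_i=\min\Bigl\{\frac14,\ \frac1{2\Lambda}\sum_{\tau\ge2^{-c}V_i}y_i^\tau\Bigr\}
\]
(the series may diverge) is feasible and monotone, and
$x_i\ge\frac1{4\Lambda}\sum_{\tau\ge2^{-c}V}y_i^\tau$.
\end{lemma}
\begin{proof}
Monotonicity is immediate, and if $V=0$ then everything vanishes. Let
$V>0$. The interval $[2^{-c-1}V,2^aV]$ contains at most $\Lambda$ scales.
Let $z$ be the sum of $y^\tau/(2\Lambda)$ over these scales, so that
$2z\in\calP$. If $V_i\ge V/2$, then $x_i\le z_i$. Now let $v_j(\s)=V$. By
Lemma~\ref{lem:half}, applied to $v_j$ and the singletons, at most one
bidder other than $j$ has $V_i<V/2$. Hence $x$ is at most $z$ plus one
quarter of each of two unit vectors, which gives $x\in\calP$.

Finally, $w=\frac1{2\Lambda}\sum_{\tau\ge2^{-c}V}y_i^\tau$ satisfies
$w\le z_i\le\frac12$. Therefore $x_i\ge\min\{\frac14,w\}\ge w/2$.
\end{proof}

\section{Competitive Mechanism}
\label{sec:mech}

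We use the parameters
\[
\ell=\ln(8n),\quad
k=\Bigl\lceil\sqrt{2\log(128n\ell)}\Bigr\rceil,\quad
r=\frac{k(k+1)}2,\quad D=r^2,\quad
\delta=\frac1{8D},\quad \varepsilon=\frac{\delta}{768D\ell}.
\]
Thus $2^k=O(\alpha_n)$ and $D=O(\log^2n)$.

The {\em level} of a number $u\ge0$ is the least $m\in\{0,\dots,k-1\}$
with $u\ge2^{-m-1}$, or $k$ if there is no such $m$. For $u$ of level $m$
let
\[
f(u)=2^{-\left(k+(k-1)+\dots+(k-m+1)\right)},\qquad
h(u)=\begin{cases}f(u/2)/e&\text{if }m<k,\\ 0&\text{if }m=k.\end{cases}
\]
Both functions are nondecreasing. We have $2^{-r}\le f\le1$, and $f(u)=1$
for $u\ge\frac12$.

Fix a scale $\tau$ and a profile of reports, and put $u_j=v_j(\s)/\tau$.
For $S\subseteq N$ let $S_p$ contain each member of $S$ independently
with probability $p$. The {\em score} of bidder $j$ when the signals of
$S$ are visible is
\[
\phi_j(S)=\Ex\,\ln f\bigl(v_j(\s[S_p+j])/\tau\bigr),
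\qquad p\text{ uniform in }[1-1/r,\,1].
\]
It is nonpositive and nondecreasing in $S$. It is determined by $v_j$ and
the signals of $S+j$, and $\phi_j(S+j)=\phi_j(S)$. The averaging over $p$
gives the score a form of the self-bounding property that $v_j$ may lack.

\begin{lemma}\label{lem:score}
For every bidder $j$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_{i\in S}\bigl(\phi_j(S)-\phi_j(S-i)\bigr)\le D$ for all $S$.
\item[(b)] $\Ex[\phi_j(N)-\phi_j(N\setminus X_\eta)]\le2\eta D$ for all
$X\subseteq N$ and $\eta\le\frac12$.
\item[(c)] $h(u_j)\le e^{\phi_j(N)}\le e\,2^{k+1}u_jh(u_j)+\frac1{128n\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\psi(R)=\ln f(v_j(\s[R+j])/\tau)$. This is a nondecreasing
function with values in $[-r,0]$. Let $\Psi(p)=\Ex\,\psi(S_p)$. For fixed
$p$,
\[
\sum_{i\in S}\Ex\bigl[\psi(S_p)-\psi(S_p-i)\bigr]
=p\sum_{i\in S}\Ex\bigl[\psi(S_p+i)-\psi(S_p-i)\bigr]=p\Psi'(p)\le\Psi'(p).
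\]
The average of $\Psi'$ over $[1-1/r,1]$ is
$r(\Psi(1)-\Psi(1-1/r))\le r^2$.

(b) Write $R=N\setminus X_\eta$. The derivative of the left side with
respect to $\eta$ equals
$\frac1{1-\eta}\Ex\sum_{i\in R\cap X}(\phi_j(R)-\phi_j(R-i))$. By (a) it
is at most $2D$.

(c) Throw the bidders independently and uniformly into $r$ groups. The
complement of each group is distributed as $N_{1-1/r}$. So
Lemma~\ref{lem:half} and monotonicity give
$\Pr[v_j(\s[N_p+j])<v_j(\s)/2]\le1/r$ for all $p\ge1-1/r$. Since $\psi$
takes values in $[-r,0]$, we get $\phi_j(N)\ge\ln f(u_j/2)-1$. This proves
the first inequality.

For the second, note that $e^{\phi_j(N)}\le f(u_j)$. If $u_j$ has level
$k$, then $f(u_j)=2^{-r}\le1/(128n\ell)$. If it has level $m<k$, then
$u_j\ge2^{-m-1}$ and $f(u_j/2)\ge2^{-(k-m)}f(u_j)$. Hence
$u_jh(u_j)\ge2^{-k-1}f(u_j)/e$.
\end{proof}

For $S,E\subseteq N$ define a distribution on the feasible subsets $I$ of
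$E$ by
\[
\mu_{S,E}(I)=\frac{w_S(I)}{Z(S,E)},\qquad
w_S(I)=\prod_{j\in I}e^{\phi_j(S)},\qquad
Z(S,E)=\sum_{I\in\calI,\ I\subseteq E}w_S(I).
\]
Its support does not depend on $S$. The mechanism is guided by the
following random experiment, in which nobody is actually served.

\begin{center}
\fbox{\parbox{6in}{\small\medskip {\sc Trial}$(\tau)$
\begin{enumerate}
\item Put every bidder into $E$ independently with probability
$\varepsilon$. Let $A=N\setminus E$.
\item Draw $t$ uniformly from $[0,1]$. Let $C=E_t$ and $B=E\setminus C$.
\item Draw $I$ from $\mu_{A,E}$ and let $W=I\cap C$.
\item Independently of steps 2 and 3, draw a hidden set $H=E_\delta$.
\item Draw $J$ from $\mu_{N\setminus H,E}$ conditioned on $J\cap C=W$.
\end{enumerate}}}
\end{center}

The bidders of $A$ promote: their signals support the values of the
others. The bidders of $C$ test: they commit the trial to the partial
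solution $W$. The bidders of $B$ buy. In step 3 a buyer may look weak
only because her value depends on signals of $E$, and she could avoid
this by reporting another function. Truthfulness therefore forbids us to
penalize her for it, and we must leave room for all such buyers. This is
why step 5 uncovers most of the remaining signals. The commitment to $W$
keeps the new information from overturning the solution.

\begin{center}
\fbox{\parbox{6in}{\small\medskip {\sc Promoting-Testing-Selling with Signals}

\medskip
For every scale $\tau$ and every bidder $i$ compute the following.
\begin{enumerate}
\item For all $E,C,W,H$ with $i\in B\cap H$, the {\em room} for $i$:
\[\rho_i=\mu_{N\setminus H,\,E-i}\bigl(I+i\in\calI\ \big|\ I\cap C=W\bigr).\]
\item Its median $\hat\rho_i=\hat\rho_i(E,C,W)$, the largest $z$ with
$\Pr_H[\rho_i\ge z\mid i\in H]\ge\frac12$.
\item $Q_i=\Ex_{E,C}\Bigl[\one_{i\in B}\sum_W
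\mu_{A,E-i}(I\cap C=W)\,\hat\rho_i\Bigr]$, where $W$ runs over feasible
subsets of $C$.
\item $y_i^\tau=\frac{\delta}{44}\,h(u_i)\,Q_i$.
\end{enumerate}
Combine the rules $y^\tau$ by Lemma~\ref{lem:scales} with $a=k$ and
$c=\lceil\log n\rceil+2$. Charge the payments~\eqref{eq:pay}.\medskip}}
\end{center}

We shall use twice that a single bidder has little effect on
$\mu_{S,E}$. Let $i\in B$, and put $\lambda=e^{\phi_i(S)}$ and
$\rho=\mu_{S,E-i}(I+i\in\calI\mid I\cap C=W)$. Both numbers are at most
$1$. Since $\calI$ is downward closed, allowing $i$ multiplies the total
weight of the sets with $I\cap C=W$ by exactly $1+\lambda\rho\in[1,2]$.
The normalizing sum also grows by a factor in $[1,2]$. Hence
\begin{equation}\label{eq:one}
\frac12\le\frac{\mu_{S,E}(I\cap C=W)}{\mu_{S,E-i}(I\cap C=W)}\le2,
\qquad
\frac{\lambda\rho}2\le\mu_{S,E}(i\in I\mid I\cap C=W)\le\lambda\rho .
\end{equation}

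\begin{lemma}\label{lem:truth}
The mechanism is truthful and feasible.
\end{lemma}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:scales}. The number $Q_i$
involves only scores $\phi_j(A)$ and $\phi_j(N\setminus H)$ with $j\ne i$,
$i\notin A$ and $i\in H$. So it does not depend on the report of $i$, and
$y^\tau$ is monotone. Also $h(u_i)=0$ when $\tau>2^kv_i(\s)$.

For feasibility it suffices to show that $y_i^\tau\le\Pr[i\in J]$ in the
trial, because $J\in\calI$. Fix $E,C,W$ with $i\in B$. The event $i\in H$
has probability $\delta$; condition on it. This does not change the
distribution of $\phi_i(N\setminus H)$. By Lemma~\ref{lem:score}(b) and
Markov's inequality, $\phi_i(N\setminus H)\ge\phi_i(N)-1$ with
probability at least $1-2\delta D=\frac34$. Moreover,
$\rho_i\ge\hat\rho_i$ with probability at least $\frac12$. So both events
occur with probability at least $\frac14$. When they do, \eqref{eq:one}
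shows that $i\in J$ with probability at least
$e^{\phi_i(N)-1}\hat\rho_i/2$. We now average over $E,C,W$, losing a
factor $2$ in the distribution of $W$ by~\eqref{eq:one}:
\[
\Pr[i\in J]\ \ge\ \frac{\delta}{16e}\,e^{\phi_i(N)}Q_i\ \ge\ y_i^\tau .
\]
The last step uses Lemma~\ref{lem:score}(c) and $16e<44$.
\end{proof}

\begin{theorem}\label{thm:main}
For every downward-closed family $\calI$, {\sc Promoting-Testing-Selling
with Signals} is truthful and has ratio $O(\alpha_n\log^9n)$.
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lem:truth}, only the welfare remains to be
estimated. Assume $V>0$ and fix a scale $\tau\le V$. Let $K_\tau\ge1$ be
the largest size of a feasible set all of whose members have value at
least $\tau$. Write $F(S,E)=\ln Z(S,E)$, and let $\sigma(S,E)$ be the
expected size of a set drawn from $\mu_{S,E}$. Put
\[
M=\Ex\,\sigma(A,E),\qquad \Gamma=\Ex\bigl[F(N,E)-F(A,E)\bigr].
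\]
We first show that the promoters do their job: their signals yield a
large solution, and the remaining signals add little.

\begin{lemma}\label{lem:promote}
$M\ge\varepsilon K_\tau/(8\ell)$ and $\Gamma\le\delta M/48$.
\end{lemma}
\begin{proof}
We start with two bounds that hold for all $S$ and $E$:
\begin{equation}\label{eq:ent}
\sigma(S,E)\ \le\ F(S,E)\ \le\ \ell\,\sigma(S,E)+\frac{|E|}{8n}.
\end{equation}
Let $\Ent$ denote entropy in nats. Every random feasible $I\subseteq E$
satisfies $\Ent(I)+\Ex\sum_{j\in I}\phi_j(S)\le F(S,E)$, with equality for
$I\sim\mu_{S,E}$; this is the nonnegativity of relative entropy. Let
$I\sim\mu_{S,E}$ and $\pi_j=\Pr[j\in I]$. Applying the inequality to
$I-j\subseteq E-j$, we get
\[
\pi_j\le-\ln(1-\pi_j)=F(S,E)-F(S,E-j)\le\Ent(I\mid I-j)+\pi_j\phi_j(S).
\]
Sum over $j\in E$ and use Han's inequality
$\sum_j\Ent(I\mid I-j)\le\Ent(I)$. This gives the left bound. The right
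bound follows from $F(S,E)\le\Ent(I)\le\sum_{j\in E}\pi_j\ln(e/\pi_j)$ and
$\pi\ln(e/\pi)\le\ell\pi+1/(8n)$.

Let $O$ be a set that attains $K_\tau$. All subsets of $O\cap E$ are
feasible, so $F(A,E)\ge\sum_{j\in O\cap E}\ln(1+e^{\phi_j(A)})$. For
$j\in O$, Lemma~\ref{lem:score}(c) gives $\phi_j(N)\ge\ln h(1)=-1$. The
score $\phi_j(A)$ is independent of the event $j\in E$, and by
Lemma~\ref{lem:score}(b) its mean is at least
$-1-2\varepsilon D\ge-1.1$. The function $\ln(1+e^z)$ is convex and
increasing, and $\ln(1+e^{-1.1})>\frac14$. Hence
$\Ex F(A,E)\ge\varepsilon K_\tau/4$. On the other hand,
$\Ex F(A,E)\le\ell M+\varepsilon/8$ by~\eqref{eq:ent}. Together these give
\begin{equation}\label{eq:M}
\varepsilon K_\tau/4\ \le\ \Ex F(A,E)\ \le\ 2\ell M,
\end{equation}
which proves the first claim.

For the second claim let $\Delta_i(S,E)=F(S+i,E)-F(S-i,E)\ge0$. If
$i\in S$ and $I\sim\mu_{S,E}$, Jensen's inequality gives
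\[
\Delta_i(S,E)=-\ln\Ex\exp\Bigl(\sum_{j\in I}\bigl(\phi_j(S-i)-\phi_j(S)\bigr)\Bigr)
\le\sum_{j\in E}\pi_j\bigl(\phi_j(S)-\phi_j(S-i)\bigr).
\]
By Lemma~\ref{lem:score}(a) and~\eqref{eq:ent},
\begin{equation}\label{eq:sum}
\sum_{i\in S}\Delta_i(S,E)\le D\,\sigma(S,E)\le D\,F(S,E).
\end{equation}
Next we show that making $i$ eligible at most doubles the effect of her
signal:
\begin{equation}\label{eq:double}
\Delta_i(S,E+i)\le2\Delta_i(S,E-i).
\end{equation}
Her own factor $e^{\phi_i(S)}\le1$ does not depend on whether $i\in S$. So
for $i\notin I$, uncovering $s_i$ increases the weight of $I+i$ by no more
than it increases the weight of $I$. Since $\calI$ is downward closed,
\[
Z(S+i,E+i)-Z(S-i,E+i)\le2\bigl(Z(S+i,E-i)-Z(S-i,E-i)\bigr).
\]
Together with $Z(S-i,E+i)\ge Z(S-i,E-i)$ and $\ln(1+2z)\le2\ln(1+z)$, this
yields~\eqref{eq:double}.

Now uncover the signals of $E$ gradually. Let $S(p)=A\cup E_p$ and
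$G(p)=\Ex F(S(p),E)$. Each bidder independently lies in $A$, $E_p$ or
$E\setminus E_p$, with probabilities $1-\varepsilon$, $\varepsilon p$ and
$\varepsilon(1-p)$. The quantities $\Delta_i(S(p),E\pm i)$ do not depend on
the draw of bidder $i$. Therefore, by~\eqref{eq:double}
and~\eqref{eq:sum},
\begin{align*}
G'(p)=\varepsilon\sum_{i\in N}\Ex\,\Delta_i(S(p),E+i)
&\le2\varepsilon\sum_{i\in N}\Ex\,\Delta_i(S(p),E-i)\\
&=\frac{2\varepsilon}{1-\varepsilon}\,\Ex\sum_{i\in A}\Delta_i(S(p),E)
\ \le\ 4\varepsilon D\,G(p).
\end{align*}
As $4\varepsilon D\le1$, we conclude with the help of~\eqref{eq:M} that
\[
\Gamma=G(1)-G(0)\le(e^{4\varepsilon D}-1)\,G(0)\le8\varepsilon D\,G(0)
\le16\varepsilon D\ell M=\delta M/48.\qedhere
\]
\end{proof}

We turn to the testers. Once their part of the solution is fixed, the
buyers keep a constant share of it after the new signals are uncovered.

\begin{lemma}\label{lem:test}
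$\sum_ie^{\phi_i(N)}Q_i\ge M/16$.
\end{lemma}
\begin{proof}
For $i\in B$ let
\[
q_i=\mu_{A,E}(i\in I\mid I\cap C=W),\qquad
q_i'=\mu_{N\setminus H,E}(i\in I\mid I\cap C=W).
\]
Let $\kl(q,q')$ be the relative entropy between Bernoulli variables with
means $q$ and $q'$. We claim that in the trial
\begin{equation}\label{eq:chain}
\Ex\sum_{i\in B}\kl(q_i,q_i')\le\Gamma .
\end{equation}
Fix $E$ and $H$. Since $w_A\le w_{N\setminus H}$, the relative entropy of
$\mu_{A,E}$ with respect to $\mu_{N\setminus H,E}$ is at most
$F(N\setminus H,E)-F(A,E)\le F(N,E)-F(A,E)$. For $X\subseteq E-i$ let
$\kappa_i(X)$ be the mean of $\kl(q_i,q_i')$ over $W$ when $C=X$. Give the
members of $E$ independent uniform times in $[0,1]$, and let $X_i$ be the
set of those who precede $i$. By the chain rule, the relative entropy
above equals $\sum_{i\in E}\kappa_i(X_i)$ for every choice of times. The
set $X_i$ has the same distribution as $C-i$, so
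$\Ex[\one_{i\in B}\,\kappa_i(C-i)]\le\Ex\,\kappa_i(X_i)$. Summing over $i$
and averaging over $E$ and $H$ proves~\eqref{eq:chain}.

Now fix $E,C,W$ and $i\in B$, and consider two cases.
\begin{itemize}
\item Suppose $\Pr_H[q_i'\ge q_i/2\mid i\in H]\ge\frac12$. When $i\in H$ we
have $q_i'\le e^{\phi_i(N)}\rho_i$ by~\eqref{eq:one}. The definition of
the median then gives $q_i\le2e^{\phi_i(N)}\hat\rho_i$.
\item Otherwise $q_i'<q_i/2$ with probability at least $\delta/2$ over $H$.
On this event
\[
\kl(q_i,q_i')\ge q_i\ln(q_i/q_i')-q_i+q_i'\ge(\ln2-\tfrac12)\,q_i\ge q_i/6 .
\]
\end{itemize}
In both cases
$q_i\le2e^{\phi_i(N)}\hat\rho_i+\frac{12}\delta\,\Ex_H\kl(q_i,q_i')$. Sum
this over $i\in B$ and take the expectation over $E,C,W$. The left side
becomes $\Ex|I\cap B|=M/2$. In the first term on the right we replace the
distribution of $W$ by the one under $\mu_{A,E-i}$, which costs a factor
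$2$ by~\eqref{eq:one}. By~\eqref{eq:chain} and Lemma~\ref{lem:promote},
\[
\frac M2\le4\sum_ie^{\phi_i(N)}Q_i+\frac{12}\delta\,\Gamma
\le4\sum_ie^{\phi_i(N)}Q_i+\frac M4.\qedhere
\]
\end{proof}

It remains to count the value of the buyers. We have
$Q_i\le\Pr[i\in B]=\varepsilon/2$. So Lemma~\ref{lem:score}(c) and the
last two lemmas give
\[
e\,2^{k+1}\sum_iu_ih(u_i)Q_i\ \ge\
\frac{\varepsilon K_\tau}{128\ell}-\frac{\varepsilon}{256\ell}
\ \ge\ \frac{\varepsilon K_\tau}{256\ell}.
\]
In other words,
$\sum_iv_i(\s)y_i^\tau=\Omega\bigl(\delta\varepsilon\,\tau K_\tau/(2^k\ell)\bigr)$.

In an optimal set, the bidders of value below $V/(2n)$ contribute at most
$V/2\le\OPT/2$. Round the value of every other member down to a scale.
That scale lies in $[V/(4n),V]$ and is at least half of the value. Hence
$\sum_{V/(4n)\le\tau\le V}\tau K_\tau\ge\OPT/4$. Since $2^{-c}\le1/(4n)$,
Lemma~\ref{lem:scales} shows that the ratio is
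\[
O\Bigl(\frac{2^k\ell\Lambda}{\delta\varepsilon}\Bigr)
=O\bigl(2^kD^3\ell^2\Lambda\bigr)=O(\alpha_n\log^9n).\qedhere
\]
\end{proof}

\section{Restricted Setting: A Single Item}
\label{sec:single}

In this section at most one bidder can be served. So $\OPT=V$, and
feasibility means $\sum_ix_i\le1$.

\subsection{A necessary condition}

The lower bound needs only one consequence of truthfulness, observed
in~\cite{EGZ22}.

\begin{lemma}\label{lem:nec}
Suppose that two profiles differ only in the type of bidder $i$, and that
her value is strictly larger in the second. Then a truthful mechanism
serves her in the second profile with at least the probability it does in
the first.
\end{lemma}
\begin{proof}
Let her values be $b<b'$, her probabilities $x,x'$ and her payments
$p,p'$. Truthfulness gives $bx-p\ge bx'-p'$ and $b'x'-p'\ge b'x-p$. Their
sum is $(b'-b)(x'-x)\ge0$.
\end{proof}

\subsection{From submodular to subadditive}
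\label{sec:lower}

Any nondecreasing function with values in $[z,2z]$ is subadditive. So a
small change of one signal may double the values of all bidders at once.
We arrange the bidders in levels of decreasing value and increasing
population. Each bidder can then trigger such a doubling and, at nearly
the same value, become an ordinary member of the next, more crowded level.

\begin{theorem}\label{thm:lower}
Let $L=\lfloor\sqrt{2\log n}\rfloor-1$, and let every signal space contain
$\{0,\dots,L\}$. Then every truthful single-item mechanism has ratio at
least $\alpha_n/13$.
\end{theorem}
\begin{proof}
Fix $\beta\in(1,2)$. For $m\in\{0,\dots,L\}$ and an integer $\theta$ let
\[
g_{m,\theta}(\s)=\begin{cases}
2\beta^{-m}&\text{if }\sum_js_j>\theta,\\
\beta^{-m}&\text{otherwise.}\end{cases}
\]
These functions satisfy our three requirements. For
$z\in\{0,\dots,L\}^n$ write $|z|=\sum_jz_j$, and define two profiles, both
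with signals $z$.
\begin{itemize}
\item In $T(z)$ bidder $j$ has the function $g_{z_j,|z|}$, and so the value
$\beta^{-z_j}$.
\item In $T^+(z)$ she has the function $g_{z_j,|z|-1}$, and so the value
$2\beta^{-z_j}$.
\end{itemize}
Let $z_i=m<L$, and let $z'$ be obtained from $z$ by raising $z_i$ to $m+1$.
The profiles $T(z)$ and $T^+(z')$ differ only in the type of $i$. Her
values in them are $\beta^{-m}<2\beta^{-m-1}$. By Lemma~\ref{lem:nec},
\begin{equation}\label{eq:step}
x_i(T(z))\le x_i(T^+(z')).
\end{equation}

Let $\omega_0=1$ and $\omega_{m+1}=2^{L-m}\omega_m$ for $m<L$. Then
$\sum_m\omega_m\le2\omega_L=2^{1+L(L+1)/2}\le n$, where we used
$L+1\le\sqrt{2\log n}$ and $n\ge4$. Draw the coordinates of $z$
independently, with $\Pr[z_i=m]$ proportional to $\omega_m$. Since
$\Pr[z_i=0]\ge1/n$, the expected optimum at $T(z)$ is at least $1-1/e$.

In the notation of~\eqref{eq:step}, the vector $z$ is exactly $2^{m-L}$
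times as likely as $z'$. Therefore, for $m<L$,
\[
\beta^{-m}\,\Ex\bigl[x_i(T(z))\,\one_{z_i=m}\bigr]
\le\beta^{-m}2^{m-L}\,\Ex\bigl[x_i(T^+(z))\,\one_{z_i=m+1}\bigr]
\le\beta^{-L}\,\Ex\bigl[x_i(T^+(z))\,\one_{z_i=m+1}\bigr].
\]
Sum over $i$ and $m<L$, and use feasibility at $T^+(z)$. The bidders with
$z_i<L$ thus contribute at most $\beta^{-L}$ to the expected welfare at
$T(z)$. Those with $z_i=L$ contribute at most $\beta^{-L}$ as well. So the
ratio is at least $(1-1/e)\beta^L/2$. Letting $\beta\to2$, we obtain the
bound
\[
(1-1/e)\,2^{L-1}\ge(1-1/e)\,\alpha_n/8\ge\alpha_n/13.\qedhere
\]
\end{proof}

\subsection{Better Mechanism for a Single Item}
\label{sec:better}

With one item the room left for a bidder can be found by counting her
rivals. No trial is needed, and the logarithmic factors disappear.

\begin{center}
\fbox{\parbox{6in}{\small\medskip {\sc Counting Mechanism}
\begin{enumerate}
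\item For every scale $\tau$ let $y_i^\tau=0$ if $v_i(\s)<\tau$, and
otherwise
\[
y_i^\tau=\frac13\cdot\frac1{1+\bigl|\{j\ne i:\ v_j(\s[N-i])\ge\tau/2\}\bigr|}.
\]
\item Combine the rules $y^\tau$ by Lemma~\ref{lem:scales} with $a=0$ and
$c=\lceil\sqrt{2\log n}\rceil$. Charge the payments~\eqref{eq:pay}.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:single}
The {\sc Counting Mechanism} is truthful, evaluates the valuation
functions $n^2$ times, and has ratio at most $48\alpha_n$.
\end{theorem}
\begin{proof}
The mechanism uses only the numbers $v_i(\s)$ and $v_j(\s[N-i])$ for
$j\ne i$, and each rule $y^\tau$ is monotone. To see that $y^\tau$ is
feasible, let $U=\{j:v_j(\s)\ge\tau\}$. For $i\in U$ let $d_i$ be the
number of $j\in U-i$ with $v_j(\s[N-i])<\tau/2$. By Lemma~\ref{lem:half}
each $j$ is counted for at most one $i$, so $\sum_id_i\le|U|$. Hence at
most one bidder has $d_i>|U|/2$, and she gets at most $\frac13$. Every
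other member of $U$ gets at most $\frac1{3(|U|-d_i)}\le\frac2{3|U|}$. The
total is at most $1$, so Lemma~\ref{lem:scales} applies.

Assume $V>0$. Let $\tau_0$ be the scale in $(V/2,V]$, let
$\tau_m=2^{-m}\tau_0$, and let $n_m$ be the number of bidders of value at
least $\tau_m$. Each of these bidders has
$y_i^{\tau_m}\ge1/(3n_{m+1})$. For $m<c$ we have $\tau_m\ge2^{-c}V$. By
Lemma~\ref{lem:scales} and the inequality of arithmetic and geometric
means, the welfare is at least
\[
\frac1{12(c+2)}\sum_{m=0}^{c-1}\tau_m\frac{n_m}{n_{m+1}}
\ \ge\ \frac{c}{12(c+2)}\,\tau_0\,2^{-(c-1)/2}\Bigl(\frac{n_0}{n_c}\Bigr)^{1/c}.
\]
Here $c\ge2$ and $n_0/n_c\ge1/n$. Both $(c-1)/2$ and $(\log n)/c$ are at
most $\frac12\sqrt{2\log n}$. So the right side is at least
$V/(48\alpha_n)$.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

The ratio $\alpha_n$ comes from combining subadditivity with private
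valuation functions. It changes drastically if either feature is altered.

\begin{enumerate}
\item \textbf{Public valuation functions.} The seller may then serve a
random half of the bidders according to their values at their own signals
and those of the other half. This is the $4$-approximation
of~\cite{EFFGK19}. In Theorem~\ref{thm:lower} it is essential that a bidder
changes her function together with her signal.

\item \textbf{Submodular valuations.} For one item the ratio is at most
$5$~\cite{EFMM24}. By Theorem~\ref{thm:lower}, no constant and no
polylogarithmic guarantee carries over to subadditive valuations.

\item \textbf{Valuations beyond subadditive.} Our upper bounds use only
Lemma~\ref{lem:half}. They therefore hold for all nonnegative monotone
valuations with $\max\{v(\s[X]),v(\s[N\setminus X])\}\ge v(\s)/2$ for all
$\s$ and $X$. For arbitrary monotone valuations the optimal ratio is
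$n$~\cite{EFFG18}.
\end{enumerate}

Several questions remain.

\begin{enumerate}
\item For downward-closed constraints our bounds differ by a factor
$O(\log^9n)$, which we did not try to optimize. Is some constraint harder
than a single item by more than a constant factor?

\item The general mechanism sums over all feasible sets. For which
constraints can a ratio $\alpha_n^{1+o(1)}$ be achieved in polynomial time?

\item The lower bound uses about $\sqrt{2\log n}$ signal values. What is the
optimal ratio for binary signals?

\item Our mechanisms are truthful in expectation. What can be achieved by a
distribution over deterministic truthful mechanisms?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AT21} A.~Amer and I.~Talgam-Cohen.
Auctions with interdependence and SOS: improved approximation.
In {\em SAGT}, 2021.

\bibitem{BLM00} S.~Boucheron, G.~Lugosi and P.~Massart.
A sharp concentration inequality with applications.
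{\em Random Structures and Algorithms}, 16(3), 2000.

\bibitem{DM00} P.~Dasgupta and E.~Maskin.
Efficient auctions.
{\em Quarterly Journal of Economics}, 115(2), 2000.

\bibitem{EFFG18} A.~Eden, M.~Feldman, A.~Fiat and K.~Goldner.
Interdependent values without single-crossing.
In {\em EC}, 2018. arXiv:1806.03865.

\bibitem{EFFGK19} A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner and A.~R.~Karlin.
Combinatorial auctions with interdependent valuations: SOS to the rescue.
In {\em EC}, 2019. arXiv:1903.08384.

\bibitem{EFGMM23} A.~Eden, M.~Feldman, K.~Goldner, S.~Mauras and D.~Mohan.
Constant approximation for private interdependent valuations.
In {\em FOCS}, 2023. arXiv:2310.00958.

\bibitem{EFMM24} A.~Eden, M.~Feldman, S.~Mauras and D.~Mohan.
Private interdependent valuations: new bounds for single-item auctions and
matroids. In {\em EC}, 2024. arXiv:2402.12017.

\bibitem{EGZ22} A.~Eden, K.~Goldner and S.~Zheng.
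Private interdependent valuations.
In {\em SODA}, 2022. arXiv:2111.01851.

\bibitem{Fel26} M.~Feldman.
When your signal matters to a rival: truthful auctions with interdependent
values. arXiv:2612.01633, 2026.

\bibitem{FMMR25} M.~Feldman, S.~Mauras, D.~Mohan and R.~Reiffenh\"auser.
Online combinatorial allocation with interdependent values.
arXiv:2507.23500, 2025.

\bibitem{GL11} N.~Gravin and P.~Lu.
Competitive auctions for markets with positive externalities.
arXiv preprint, 2011; in {\em ICALP}, 2013.

\bibitem{LSZ22} P.~Lu, E.~Sun and C.~Zhou.
Better approximation for interdependent SOS valuations.
arXiv:2210.06507, 2022.

\bibitem{MMR24} S.~Mauras, D.~Mohan and R.~Reiffenh\"auser.
Optimal stopping with interdependent values.
arXiv:2404.06293, 2024.

\bibitem{MT07} F.~McSherry and K.~Talwar.
Mechanism design via differential privacy.
In {\em FOCS}, 2007.

\bibitem{MW82} P.~R.~Milgrom and R.~J.~Weber.
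A theory of auctions and competitive bidding.
{\em Econometrica}, 50(5), 1982.

\bibitem{Mon08} A.~Montanari.
Estimating random variables from random sparse observations.
{\em European Transactions on Telecommunications}, 19(4), 2008.

\bibitem{Mye81} R.~B.~Myerson.
Optimal auction design.
{\em Mathematics of Operations Research}, 6(1), 1981.

\bibitem{RT12} P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP
hierarchies. In {\em SODA}, 2012.

\end{thebibliography}

\end{document}
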